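\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exam}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}

\title[Short proofs on $n$-arc and $n$-circle connectedness]{Short proofs on $n$-arc and $n$-circle connectedness in graph-like spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is \emph{$n$-arc connected} (\emph{$n$-circle connected}) when each set of at most $n$ of its points lies on an arc (a circle). Gartside and Pitz proved that a locally finite graph and its Freudenthal compactification behave alike in this respect, whereas graph-like continua realize every level of the two hierarchies in $2^{\aleph_0}$ ways. We give short, self-contained proofs of these theorems. All the examples come from one application of Euler's theorem in a self-similar continuum.
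\end{abstract}

\maketitle

\section{Introduction}

Call a space \emph{$n$-arc connected}, or $n$-ac, when each of its subsets of size at most $n$ lies on an arc. Call it \emph{$n$-circle connected}, or $n$-cc, when each such subset lies on a circle, that is, a simple closed curve. The terms $\omega$-ac and $\omega$-cc mean that the property holds for every $n$.

For graphs, regarded as $1$-complexes, both hierarchies collapse early. Work of Espinoza, Gartside, Mamatelashvili and Pitz \cite{EGM,GMP} shows that $7$-ac graphs are $\omega$-ac and that $3$-cc graphs are cycles. Gartside and Pitz \cite{GP} found that the collapse survives the passage to Freudenthal compactifications, but fails completely for graph-like continua. This note reproves the three theorems which make up that dichotomy, Theorems~2.2.2, 4.2.3 and~4.3.7 of \cite{GP}, at full strength. Besides elementary topology and the standard description of the Freudenthal compactification, we use only Menger's theorem for graphs and Euler's theorem on trails.

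\subsection{Freudenthal compactifications}

The first result, Theorem~\ref{thm_transfer} below, says that a connected, locally finite graph $G$ is $n$-ac if and only if its Freudenthal compactification $|G|$ is, and likewise for $n$-cc when $n\ge 2$.

To remove the ends from an arc, the proof in \cite{GP} invokes a result on the degrees of ends in arcs, covers those ends by regions which the arc enters only once, and makes the regions disjoint by submodular uncrossing. None of this is needed. It is a classical fact that ends do not separate $|G|$ locally, and this lets us push the arc into $G$ one segment at a time. (K\"undgen, Li and Thomassen \cite{KLT} obtained a related passage from Hamiltonian curves in $|G|$ to finite cycles.) For the converse we keep the pigeonhole idea of \cite[Lemma~2.1.1]{GP}, but use disjoint rays in $G$ in place of the Menger--N\"obling $n$-od theorem for continua. This is the content of Section~\ref{sec_2}.

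\subsection{Graph-like continua}

Following Thomassen and Vella \cite{TV}, a continuum (compact, connected, metrizable space) is \emph{graph-like} if it has a closed zero-dimensional set of \emph{vertices} whose complement is a topological sum of open intervals, the \emph{edges}. The other two results say that each of the following conditions is met by $2^{\aleph_0}$ pairwise non-homeomorphic graph-like continua: $\omega$-cc; $\omega$-ac but not $2$-cc (Theorem~\ref{thm_omega}); and, for any $n\ge2$, $n$-cc but not $(n+1)$-cc; $n$-ac but not $(n+1)$-ac (Theorem~\ref{thm_n}).

The proofs in \cite{GP} rest on inverse limit representations, a reduction to points on edges, two different construction techniques with cases for the parity of $n$, and a computation of edge-connectivity spectra. Here a single routing statement, Lemma~\ref{lem_route}, about an explicit subset $\Sigma_d$ of a simplex yields all four families. There are no parity cases, the $n$-ac examples are obtained from the $n$-cc examples by identifying two points, and the spaces are told apart by the orders of their points.

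Three ideas are taken from \cite{GP}: expanding vertices into complete graphs, turning Euler trails into arcs, and gluing $n+1$ copies of a space along $n$ points. The continuum $\Sigma_d$ is a higher-dimensional version of the Hanoi attractor, or stretched Sierpi\'nski gasket (see \cite{AF}), and its finite approximations are the Sierpi\'nski graphs of Klav\v{z}ar and Milutinovi\'c \cite{KM}. Unstretched Sierpi\'nski simplices, which are not graph-like, were used in \cite{EGKM} to route arcs through points in a prescribed order. We study $\Sigma_d$ in Section~\ref{sec_3} and assemble the examples in Section~\ref{sec_4}.

\section{Locally Finite Graphs, and Arcs through their Ends}\label{sec_2}

Let $G$ be an infinite, connected, locally finite graph; for finite graphs $|G|=G$ and there is nothing to prove. Subdividing edges changes neither $G$ nor $|G|$ as a space, so we may take $G$ to be simple, and any given finite set of its points to be vertices.

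We recall the description of $|G|$ from \cite[Chapter~8]{Diestel}. An \emph{end} is a class of rays, two rays being equivalent when no finite vertex set separates their tails. For an end $\omega$ and a finite vertex set $S$, write $C(S,\omega)$ for the component of $G-S$ containing tails of the rays in $\omega$. The compact Hausdorff space $|G|$ consists of $G$, as a dense open subspace, and the ends. A basic open neighbourhood of $\omega$ consists of some $C(S,\omega)$, the ends with rays in it, and the open edges joining it to $S$. In particular, a ray together with its end is an arc, and
\begin{equation}\tag{$*$}
\begin{gathered}
\text{every point of $|G|$ has arbitrarily small open neighbourhoods $N$}\\
\text{for which $N\cap G$ is path-connected.}
\end{gathered}
\end{equation}

\subsection{Removing ends}

\begin{lemma}\label{lem_remove}
Let $F\subseteq G$ be finite, with $|F|\ge2$. If $F$ lies on an arc \textnormal{[}circle\textnormal{]} in $|G|$, then it lies on an arc \textnormal{[}circle\textnormal{]} in $G$.
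\end{lemma}

\begin{proof}
Let $\alpha$ be the given arc, shortened so that its endpoints are in $F$, or the given circle. The points of $F$ divide $\alpha$ into finitely many segments. Let $\beta$ be one of them, taken without its endpoints $u,v\in F$, and consider the open set $U=|G|\setminus(\alpha\setminus\beta)$. It suffices to find a $u$--$v$ arc in $G$ whose interior lies in $U$, for then we can replace the segments one after another.

For each path component $D$ of $U\cap G$, let $D^*$ be its closure in $U$. If $N\subseteq U$ is as in $(*)$, then $N\cap G$ is dense in $N$ and lies in a single $D$. So $N$ is contained in $D^*$ and misses the closures of the other path components. Thus the sets $D^*$ partition $U$ into open sets. The connected set $\beta$ lies in one of them, and then $\beta\cap G\subseteq D$. Since $G$ is open, $\beta$ runs inside $G$ near $u$ and near $v$. Hence $D\cup\{u,v\}$ is path-connected, and contains the arc we need.
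\end{proof}

\subsection{Disjoint rays to an end}

Menger's theorem says that two finite vertex sets $A,B$ of any graph are joined by $k$ disjoint paths, unless some set of fewer than $k$ vertices meets all $A$--$B$ paths \cite[Sections~3.3 and~8.4]{Diestel}. The following consequence is of a well-known kind (compare \cite{BS}); we include its proof.

\begin{lemma}\label{lem_rays}
For every end $\omega$ and finite vertex set $S\neq\emptyset$ there is a finite vertex set $T$ with $T\cup C(T,\omega)\subseteq C(S,\omega)$ such that the subgraph induced on $T\cup C(T,\omega)$ contains disjoint rays in $\omega$, one starting at each vertex of $T$.
\end{lemma}

\begin{proof}
Say that a finite set $T$ lies \emph{beyond} $S$ if $T\cup C(T,\omega)\subseteq C(S,\omega)$. The neighbours of $S$ in $C(S,\omega)$ form such a set. Put $T_0=S$, let $T_{j+1}$ be a set of least size beyond $T_j$, and write $C_j=C(T_j,\omega)$. A path can enter $C_j$ only from $T_j$.

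For $j\ge1$ there are $|T_j|$ disjoint $T_j$--$T_{j+1}$ paths within $T_j\cup C_j$. Indeed, otherwise some $Z\subseteq T_j\cup C_j\subseteq C_{j-1}$ with $|Z|<|T_j|$ meets all such paths. Every path from $T_{j-1}$ to $C_{j+1}$ contains one of them, starting at its last vertex outside $C_j$, and so meets $Z$. As $C(Z,\omega)$ meets $C_{j+1}$, it therefore avoids $T_{j-1}$. So $Z$ lies beyond $T_{j-1}$, contrary to the choice of $T_j$.

Take these paths to have no inner vertices in $T_j\cup T_{j+1}$. After their first vertex they then lie in $C_j\setminus C_{j+1}$. Concatenating them over all $j\ge 1$ gives disjoint rays, one from each vertex of $T=T_1$, which have tails in every $C_j$. Every path from $S$ to $C_j$ meets the disjoint sets $T_1,\dots,T_j$, so any finite vertex set misses $C_j$ for large $j$. Hence the rays belong to $\omega$.
\end{proof}

\subsection{Passing between a graph and its compactification}

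\begin{theorem}\label{thm_transfer}
Let $G$ be a connected, locally finite graph, and let $n\ge1$ \textnormal{[}$n\ge2$\textnormal{]}. The following are equivalent:
\begin{enumerate}
\item $|G|$ is $n$-ac \textnormal{[}$n$-cc\textnormal{]};
\item any $n$ or fewer points of $G$ lie on an arc \textnormal{[}circle\textnormal{]} in $|G|$;
\item $G$ is $n$-ac \textnormal{[}$n$-cc\textnormal{]}.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. It is enough to consider sets of exactly $n$ points. Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lem_remove}.

Assume (3), and let $F$ consist of $n$ vertices and ends. Take a finite non-empty vertex set $S\supseteq F\cap G$ for which the components $C(S,\omega)$, for the ends $\omega\in F$, are distinct. For each of these ends let $T_\omega$ be given by Lemma~\ref{lem_rays}, let $H_\omega$ be the subgraph induced on $T_\omega\cup C(T_\omega,\omega)$, and pick a vertex $y_\omega\in C(T_\omega,\omega)$. By (3), some finite path [cycle] $P$ contains $F\cap G$ and all the $y_\omega$. We shall reroute $P$ through $\omega$, changing it only within $H_\omega\cup\{\omega\}$. These sets are pairwise disjoint and miss $S$, so making all the changes yields an arc [circle] containing $F$.

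Fix $\omega$ and drop the subscripts. Since $n\ge2$, $P$ has a vertex outside $H$. So each component of $P\cap H$ is a path containing a vertex of $T$. For each $t\in T\cap P$, take the ray from $t$ given by Lemma~\ref{lem_rays} and keep only its tail from its last vertex on $P$. If two of these tails start on the same component of $P\cap H$, replace the part of that component between their starting points by the two tails and $\omega$.

Otherwise there are at least $|T\cap P|$ components. Then each component contains exactly one vertex of $T$, and a tail starts on each. The component $Q$ containing $y\notin T$ is thus a non-trivial path with an endvertex $z\notin T$. All neighbours of $z$ lie in $H$, so $z$ is an endvertex of $P$; in particular $P$ is not a cycle. Replace the part of $Q$ between $z$ and the start of the tail on $Q$ by that tail and $\omega$.
\end{proof}

For circles the restriction $n\ge2$ is necessary. A one-way infinite chain of triangles, with consecutive triangles sharing a vertex, is $1$-cc, but its end lies on no circle.

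\section{A Self-similar Graph-like Continuum}\label{sec_3}

Throughout this section $d\ge4$ is even. We define the continuum $\Sigma=\Sigma_d$, and then prove the routing lemma from which all the examples follow.

\subsection{Cells, corners and sides}

Let $\Delta$ be the simplex spanned by the standard basis vectors $c_1,\dots,c_d$ of $\R^d$, and put $f_i(x)=(x+2c_i)/3$. The simplices $f_i(\Delta)=\{x\in\Delta: x_i\ge 2/3\}$ are pairwise disjoint. For $i\ne j$ let $L_{ij}$ be the segment from $c_i$ to $c_j$, and $e_{ij}$ its open middle third, which joins $f_i(c_j)$ to $f_j(c_i)$. Define
\[
\Delta_0=\Delta,\qquad \Delta_{k+1}=\bigcup_i f_i(\Delta_k)\cup\bigcup_{i<j}e_{ij},\qquad \Sigma=\bigcap_k\Delta_k .
\]
By induction the $\Delta_k$ are decreasing continua containing every $L_{ij}$. So $\Sigma$ is a continuum containing every $L_{ij}$. For a word $w=i_1\dots i_k$ write $f_w=f_{i_1}\circ\dots\circ f_{i_k}$. Then $\Sigma$ is graph-like: its vertices form the Cantor set $\bigcap_k\bigcup_{|w|=k}f_w(\Delta)$, and its edges are the intervals $f_w(e_{ij})$.

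Call $f_w(\Sigma)$ a \emph{cell of level $|w|$}, with \emph{corners} $f_w(c_i)$ and \emph{sides} $f_w(L_{ij})$. Sides of a cell meet only in common corners. The following facts come from iterating the identity $\Sigma=\bigcup_i f_i(\Sigma)\cup\bigcup_{i<j}e_{ij}$.
\begin{enumerate}
\item[(a)] $\Sigma$ is the disjoint union of the cells of level $k$ and finitely many edges. These edges are attached at corners of the cells: none at $c_1,\dots,c_d$, and exactly one at every other corner.
\item[(b)] Contracting the cells of level $k$ gives a finite graph $G_k$. Here $G_0$ is a single vertex, and $G_{k+1}$ arises from $G_k$ by expanding each vertex into a complete graph $K_d$.
\item[(c)] $L_{ij}$ consists of the sides $f_w(L_{ij})$ with $w\in\{i,j\}^k$, joined end to end by edges of $G_k$.
\end{enumerate}

\subsection{Arcs through prescribed points}

We first join one vertex to all the corners. In the next lemma $L_{mm}=\{c_m\}$, and $\alpha_i$ is a single point if $x=c_i$.

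\begin{lemma}\label{lem_fan}
Let $x\in f_m(\Sigma)$ be a vertex. There are arcs $\alpha_i\subseteq L_{im}\cup f_m(\Sigma)$ from $c_i$ to $x$, for $i=1,\dots,d$, any two of which meet only in $x$.
\end{lemma}

\begin{proof}
The cells containing $x$, one of each level, shrink to $x$. Let $\alpha_i$ join their $i$th corners in turn by straight segments, and finish at $x$. The first segment runs from $c_i$ to $f_m(c_i)$ along $L_{im}$, and is trivial if $i=m$. Without their last points, these $d$ first segments are pairwise disjoint and miss $f_m(\Sigma)$. By self-similarity the same holds between any two consecutive cells, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem_route}
Let $a,b\in\{1,\dots,d\}$ be distinct, let $M$ be a partition of the other $d-2$ indices into pairs, and put $L=\bigcup_{ij\in M}L_{ij}$. Then every finite set $F\subseteq\Sigma\setminus L$ lies on a $c_a$--$c_b$ arc in $\Sigma\setminus L$.
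\end{lemma}

\begin{proof}
Choose $k\ge1$ so large that every edge meeting $F$ belongs to $G_k$, and every cell of level $k$ meeting $F$ contains just one point of $F$ and misses $L$. From now on cells have level $k$. Let $H$ be $G_k$ with the edges contained in $L$ deleted.

The graph $H$ is connected. Indeed, by (b) and (c) it is built from a single vertex by repeatedly expanding vertices into copies of $K_d$ minus a (possibly empty) matching, and such graphs are connected.

Call a corner of a cell \emph{free} if it is not in $L$. By (c), a cell meets $L$ in one side or not at all, so it has $d-2$ or $d$ free corners. By (a) and (c), the edges of $H$ at a cell correspond exactly to its free corners other than $c_a$ and $c_b$. So the cells of $c_a$ and $c_b$ are the only vertices of odd degree in $H$. By Euler's theorem, they are joined by a trail using every edge of $H$ once.

Follow this trail in $\Sigma$, starting at $c_a$ and finishing at $c_b$. On each visit to a cell, go from the corner of entry to the corner of exit along the side between them. Every free corner is used exactly once, so the sides used in a cell are disjoint from each other and from $L$. We obtain a $c_a$--$c_b$ arc in $\Sigma\setminus L$ containing all points of $F$ that lie on edges.

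It remains to pick up each vertex $x\in F$, by a change inside its own cell. That cell misses $L$, so all its corners are used. Identify it with $\Sigma$, say $x\in f_m(\Sigma)$, and let $L_{mj}$ be the side used at $c_m$. Replace $L_{mj}$ by the arc $\alpha_m\cup\alpha_j$ from Lemma~\ref{lem_fan}. This arc contains $x$ and lies in $L_{mj}\cup f_m(\Sigma)$. It therefore misses the other sides in use, on which the $m$th coordinate vanishes.
\end{proof}

\section{The Four Families of Examples}\label{sec_4}

We shall use freely that a finite disjoint union of graph-like continua gives a graph-like continuum when finitely many edges are added, or finitely many vertices identified, so as to make it connected.

The \emph{order} of a point $x$ is the supremum of the numbers of arcs that start at $x$ and are otherwise disjoint. It is a local topological invariant, and it is at most $r$ if $x$ has arbitrarily small neighbourhoods with at most $r$ boundary points. In a copy of $\Sigma_d$ with at most one further edge attached at each corner, every vertex has order at most $d$. To see this, take a small cell containing the vertex, together with short pieces of the at most $d$ edges leaving that cell.

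\subsection{Continua which are $\omega$-ac or $\omega$-cc}

\begin{exam}\label{ex_string}
For every infinite set $A$ of even integers $\ge4$ there is a graph-like continuum $W_A$ with vertices $p,q$ of order $1$ such that
\begin{enumerate}
\item[(i)] every finite subset of $W_A$ lies on a $p$--$q$ arc, and
\item[(ii)] the orders of the other points form the set $A\cup\{2\}$.
\end{enumerate}
\end{exam}

\begin{proof}[Construction]
Form $B_d$ from $\Sigma_d$ by adding new edges $c_2c_3,c_4c_5,\dots,c_{d-2}c_{d-1}$. Every finite $F\subseteq B_d$ lies on a $c_1$--$c_d$ arc. Indeed, put $L=L_{34}\cup L_{56}\cup\dots\cup L_{d-1,d}$. Lemma~\ref{lem_route} gives a $c_1$--$c_2$ arc in $\Sigma_d\setminus L$ containing $(F\cap\Sigma_d)\setminus L$. Continue it to $c_d$ along the new edges and the sides in $L$, alternately.

Arrange disjoint copies of the $B_d$, for $d\in A$, in a sequence, and join the last corner of each to the first corner of the next by an edge. Join a new vertex $p$ to the first corner of the first copy. Let $W_A$ be the one-point compactification of this chain, with $q$ the point at infinity. It is a graph-like continuum, whose vertex set consists of $p$, $q$ and a sequence of disjoint Cantor sets converging to $q$. Concatenating arcs through all the $B_d$ proves (i).

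Both $p$ and $q$ have arbitrarily small neighbourhoods with one boundary point, and points on edges have order $2$. A vertex of $B_d$ has order at most $d$, as noted above, and at least $d$ by Lemma~\ref{lem_fan}. (At a corner, the attached edge takes the place of the trivial arc.) This proves (ii).
\end{proof}

\begin{theorem}\label{thm_omega}
There are $2^{\aleph_0}$ pairwise non-homeomorphic graph-like continua of each of the following kinds:
\begin{enumerate}
\item[(a)] $\omega$-cc;
\item[(b)] $\omega$-ac but not $2$-cc.
\end{enumerate}
\end{theorem}

\begin{proof}
By (i), $W_A$ is $\omega$-ac, and identifying $p$ with $q$ makes it $\omega$-cc. It is not itself $2$-cc, since $p$ lies on no circle. In both spaces, $A$ is the set of orders greater than $2$, and there are $2^{\aleph_0}$ choices for $A$.
\end{proof}

\subsection{Continua which separate $n$ from $n+1$}

Fix $n\ge2$, put $d=2n+4$, and let $A$ be an infinite set of even integers greater than $(n+1)d^2$. Form the graph-like continuum $Y_A$ from $\Sigma_d$ by replacing a closed interval $I$ inside one edge by $W_A$, with $p$ and $q$ as the ends of $I$. The \emph{corners} of $Y_A$ are $c_1,\dots,c_d$.

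\begin{lemma}\label{lem_block}
For $a\ne b$, any $n$ or fewer non-corner points of $Y_A$ lie on a $c_a$--$c_b$ arc containing no other corner.
\end{lemma}

\begin{proof}
First consider points of $\Sigma_d$. List the indices other than $a,b$ as $u_0,\dots,u_n$, $v_0,\dots,v_n$. No pair occurs in two of the $n+1$ pairings
\[
M_r=\{u_iv_{i+r}: 0\le i\le n\},\qquad r=0,\dots,n,
\]
where subscripts are taken modulo $n+1$. A non-corner point lies on at most one side $L_{ij}$. So for some $r$ the sides given by $M_r$ miss all our points. These sides cover the corners other than $c_a,c_b$, and Lemma~\ref{lem_route} gives the arc.

In $Y_A$, first replace those of the points that lie in $W_A$ by a point of $I$. If the resulting arc in $\Sigma_d$ meets $I$ then it contains $I$, and we exchange $I$ for a $p$--$q$ arc through the replaced points, using (i).
\end{proof}

\begin{theorem}\label{thm_n}
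For each $n\ge2$ there are $2^{\aleph_0}$ pairwise non-homeomorphic graph-like continua of each of the following kinds:
\begin{enumerate}
\item[(a)] $n$-cc but not $(n+1)$-cc;
\item[(b)] $n$-ac but not $(n+1)$-ac.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $n+1$ disjoint copies of $Y_A$. For each $i<n$ identify all copies of $c_i$ to one point $t_i$, and identify all remaining corners to one point $t_n$. Call the result $Z_A$, and the $t_i$ its \emph{terminals}. Let $Z_A'$ be obtained from $Z_A$ by identifying $t_1$ with $t_2$, so that it has $n-1$ terminals.

Given at most $n$ points of $Z_A$, there are $n$ copies of $Y_A$ which together contain them. Number these copies $1,\dots,n$. In the $i$th copy, Lemma~\ref{lem_block} gives an arc from $c_i$ to $c_{i+1}$ (from $c_n$ to $c_1$ if $i=n$) that contains the given non-terminal points of that copy and no other corner. The union of these arcs is a circle in $Z_A$ through all the given points and all the terminals. So $Z_A$ is $n$-cc. The image of such a circle in $Z_A'$ is a figure-eight, and every finite subset of a figure-eight lies on an arc. So $Z_A'$ is $n$-ac.

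Deleting the terminals from either space leaves a disjoint union of $n+1$ non-empty open sets. A circle with at most $n$ points deleted has at most $n$ components, as does an arc with at most $n-1$ points deleted. So no circle in $Z_A$, and no arc in $Z'_A$, meets all $n+1$ open sets. Thus $Z_A$ is not $(n+1)$-cc, and $Z_A'$ is not $(n+1)$-ac.

Finally, a terminal arises from at most $(n+1)d$ corners, each having arbitrarily small neighbourhoods with at most $d$ boundary points. So it has order at most $(n+1)d^2$. Every other point outside the copies of $W_A\setminus\{p,q\}$ has order at most $d$. By (ii), in both $Z_A$ and $Z_A'$ the orders greater than $(n+1)d^2$ form exactly the set $A$. Hence the $2^{\aleph_0}$ choices of $A$ give pairwise non-homeomorphic spaces.
\end{proof}

\end{document}
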